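\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}
\usepackage[letterpaper,centering]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmks}[thm]{Remarks}
\theoremstyle{remark}
\newtheorem{Step}{Step}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbf C}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\D}{\mathbf D}
\newcommand{\A}{\mathbf A}
\renewcommand{\P}{\mathbf P}
\newcommand{\kX}{\mathfrak X}
\newcommand{\sO}{\mathscr O}
\newcommand{\sM}{\mathscr M}
\newcommand{\sH}{\mathscr H}
\newcommand{\an}{\mathrm{an}}

\title{Non-archimedean tight approximation and $R$-equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

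\begin{document}

\begin{abstract}
We prove a Runge theorem over $\C_p$, for every prime $p$: analytic maps from an open subset of a smooth projective curve to a rationally simply connected variety are limits of algebraic maps. No assumption is made on the reduction of the target. The theorem also holds for towers of such varieties, for one-parameter families, and with jet conditions. It follows from a criterion valid for all rationally connected fibrations: the only obstruction to approximating an analytic section on a domain is $R$-equivalence at the finitely many boundary points of that domain.
\end{abstract}

\maketitle

\section{Introduction}

Runge's theorem has a non-archimedean counterpart, and one may ask which target varieties it extends to. Throughout, $k$ is an algebraically closed field of characteristic~$0$, complete for a nontrivial non-archimedean absolute value with $|k^*|\neq\R_{>0}$. The main example is $k=\C_p$. Analytic spaces are those of Berkovich.

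\begin{question}\label{quest}
Let $X$ be a smooth projective variety and $B$ a connected smooth projective curve over $k$. Is every analytic map from an open subset of $B^{\an}$ to $X^{\an}$ a limit, uniformly on compact subsets, of morphisms $B\to X$?
\end{question}

For $X=\P^1_k$, this is the classical rigid analytic Runge theorem (see \cite[\S3.5]{Ray}).

Over the complex numbers, Benoist and Wittenberg introduced a relative form of this problem, called tight approximation, and showed that it is birationally invariant and compatible with fibrations \cite{BW21}. They then established it for rationally simply connected varieties \cite{BW25}. Du, Guo and Xie \cite{DGX} have since treated all complex rationally connected targets; see also Wu \cite{Wu} for real curves. The argument of \cite{DGX} starts from a smooth section and corrects its $\bar\partial$-defect, and it does not transfer to~$k$. Over $\C_p$ there is a further difficulty: the reduction of a rationally connected variety may carry no free rational curve (see \cite[V.5]{Kolbook}).

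We obtain the following result, in every residue characteristic.

\begin{thm}\label{th1}
The answer to Question~\ref{quest} is positive if $X$ is birational to the total space of a tower of fibrations whose general fibres are conics, or smooth complete intersections in $\P^n$ of dimension $\geq3$ whose degrees satisfy $\sum d_i^2\leq n+1$. It is also positive for every rationally simply connected~$X$.
\end{thm}

The tower is understood to end with a point. The theorem thus covers smooth hypersurfaces of degree $d$ in $\P^n_k$ with $n\geq d^2-1$, smooth cubic hypersurfaces of dimension $\geq 2$, and all conic bundles over rational varieties.

\bigskip
We work with families and with jet conditions, as in \cite{BW21}. Set $K=k(B)$. A smooth projective variety $X$ over $K$ satisfies \emph{tight approximation} if the analytic sections of its models over open subsets of $B^{\an}$ can be approximated by algebraic sections, with interpolation of finitely many jets (Definition~\ref{deftight}). Singular fibres are allowed.

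The definition of rational simple connectedness in \cite{BW25} has three conditions. We only need a weak form of the first: two general points should be joined by a rationally connected family of chains of rational curves. We call such varieties \emph{weakly rationally simply connected} (Definition~\ref{defwrsc}). Our main theorem is the following.

\begin{thm}\label{th2}
Let $X$ be a smooth projective rationally connected variety over~$K$.
\begin{enumerate}[(i)]
\item If $X$ is weakly rationally simply connected, it satisfies tight approximation.
\item Whether $X$ satisfies tight approximation only depends on its birational class.
\item Let $f:X\to Y$ be a dominant morphism to a smooth projective variety, with rationally connected generic fibre. If tight approximation holds for $Y$ and for the fibres of $f$ above the $K$-points of a dense open subset of $Y$, it holds for $X$.
\end{enumerate}
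\end{thm}

For $\zeta\in B^{\an}$, let $\sH(\zeta)$ denote the completed residue field. If $\zeta\notin B(k)$, it is the completion of $K$ for an absolute value that extends that of $k$, such as a $p$-adic Gauss norm. Tight approximation implies weak approximation at these absolute values.

\begin{cor}\label{corwa}
If $X$ satisfies tight approximation, for instance if $X$ is rationally simply connected, then $X(K)$ is dense in $\prod_{\zeta\in\Sigma}X(\sH(\zeta))$ for every finite subset $\Sigma\subset B^{\an}\setminus B(k)$.
\end{cor}

We deduce these statements from a criterion that applies to every rationally connected variety. It involves compact domains of $B^{\an}$ bounded by finitely many points of type~$3$, which we call \emph{admissible} (see \S\ref{subsecdomains}). Every compact subset of a proper open subset $\Omega\subset B^{\an}$ lies in the interior of an admissible domain contained in~$\Omega$.

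\begin{thm}\label{th3}
Let $\kX\to B$ be a projective model of a smooth projective rationally connected variety $X$ over $K$. Let $u$ be an analytic section over a neighbourhood of an admissible domain $A$. Consider the following condition.
\begin{equation}\label{condR}
\begin{gathered}
\text{There exists $s\in X(K)$ that is $R$-equivalent to $u$}\\
\text{in $X(\sH(\zeta))$ for every $\zeta\in\partial A$.}
\end{gathered}
\end{equation}
If $u$ is a uniform limit of algebraic sections on $A$, then \eqref{condR} holds. Conversely, if \eqref{condR} holds, then on any compact subset of the interior of $A$, the section $u$ is a uniform limit of algebraic sections that agree with it on any prescribed finite subscheme of this interior.
\end{thm}

In particular, singular fibres and jet conditions never obstruct approximation.

One expects tight approximation to hold for all rationally connected varieties over~$K$. We do not prove this. Theorem~\ref{th3} reduces it to the triviality of $R$-equivalence over the fields $\sH(\zeta)$ with $\zeta$ of type~$3$, whose residue field is algebraically closed. A counterexample over $\C_p$ would give a negative answer to a question of Colliot-Th\'el\`ene on $R$-equivalence over function fields of complex curves (see Remarks~\ref{remfinal}).

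\bigskip
The proof in \cite{BW25} smooths a comb over $K$, and therefore needs moduli spaces of rational curves of large degree to be rationally connected. Ours only uses rational curves near $\partial A$. Around each $\zeta\in\partial A$ lies a thin annulus with coordinate $t$, over which $u$ and $s$ are joined by a family of very free rational curves. Evaluating these curves at the parameter $(t/\tau)^N$ gives, for large $N$, a section over the annulus that is close to $u$ at one end and close to $s$ at the other. As the curves are very free, their two marked points move independently. The problem of gluing the pieces then splits, to first order, into two Cousin problems on affinoids, and these are unobstructed.

Several ingredients come from earlier work. The use of rational curves joining a local point to a global one goes back to Hassett and Starr's proof of weak approximation \cite[Theorem~4.7]{Hassett}. The facts we need on $R$-equivalence over complete fields are due to Koll\'ar \cite{Kol99,Kol04}. Pirutka \cite{Pirutka} deduced the triviality of $R$-equivalence over function fields of curves from rational simple connectedness. Patching along points of type~$3$ was introduced by Mehmeti \cite{Mehmeti}, who built on the work of Harbater, Hartmann and Krashen \cite{HHK} on homogeneous spaces of rational groups.

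\subsection*{Organization of the text}
Section~\ref{secR} collects what we need on $R$-equivalence, and Section~\ref{sectight} contains the analytic preliminaries. We prove Theorem~\ref{th3} in Section~\ref{seccrit} and deduce the other statements in Section~\ref{secproof}.

\section{Reminders on $R$-equivalence}\label{secR}

\subsection{$R$-equivalence over complete fields}

Let $X$ be a smooth projective variety over a field $F$. Recall that $R$-equivalence is the equivalence relation on $X(F)$ generated by $\gamma(0)\sim\gamma(\infty)$ for all morphisms $\gamma:\P^1_F\to X$.

Such a morphism is \emph{very free} if $H^1(\P^1_F,\gamma^*T_X(-2))=0$. The evaluation map $\gamma\mapsto(\gamma(0),\gamma(\infty))$ from the scheme of very free morphisms to $X\times X$ is smooth. The same is true in smooth projective families (see \cite[II.1.7, II.3.5]{Kolbook}).

\begin{thm}[Koll\'ar]\label{thKollar}
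Let $F$ be a complete nontrivially valued field of characteristic $0$, and let $X$ be a smooth projective rationally connected variety over $F$.
\begin{enumerate}[(i)]
\item If $x,y\in X(F)$ are $R$-equivalent, there is a very free morphism $\gamma:\P^1_F\to X$ with $\gamma(0)=x$ and $\gamma(\infty)=y$.
\item The $R$-equivalence classes are open in $X(F)$.
\end{enumerate}
\end{thm}

Assertion (i) holds over any large field; see \cite[Theorem~1.4]{Kol99}, \cite{Kol04} and the survey \cite[\S10]{CT}. When $x=y$, one composes a very free curve through $x$ with a double cover of $\P^1_F$. Assertion (ii) follows from (i) and from the smoothness of the evaluation map.

\subsection{Weakly rationally simply connected varieties}

\begin{defn}\label{defwrsc}
A smooth projective rationally connected variety $X$ over $K$ is \emph{weakly rationally simply connected} if there exist an integral projective variety $M$ and a dominant morphism $M\to X\times X$ with rationally connected generic fibre, such that the two resulting points of $X(K(M))$ are $R$-equivalent.
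\end{defn}

Rational varieties have this property, with $M=X\times X$. In particular conics do, by Tsen's theorem.

So do the rationally simply connected varieties of \cite[Definition~2.1]{BW25}. In dimension $\geq2$, take for $M$ the component of the space of two-pointed stable maps given by condition~(i) of that definition. Its general member is a generically embedded rational curve (see \cite[\S4, Step~2]{BW25}). It therefore has no automorphisms, and the generic member is defined over $K(M)$.

This applies to smooth complete intersections in $\P^n_K$ of dimension $\geq3$ whose degrees satisfy $\sum d_i^2\leq n+1$, by a theorem of de Jong and Starr \cite{dJS} (see \cite{Min} and \cite[Theorem~2.3]{BW25}).

\begin{prop}\label{propRtrivial}
Let $X$ be a weakly rationally simply connected variety over $K$, and let $\zeta\in B^{\an}\setminus B(k)$. Any two points of $X(\sH(\zeta))$ are $R$-equivalent.
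\end{prop}

\begin{proof}
We may assume that $M$ is smooth. The chain of rational curves given over $K(M)$ spreads out over a dense open subset $M^0\subset M$. Choose a dense open subset $U\subset X\times X$ above which the fibres of $M$ are smooth, are rationally connected, and meet $M^0$.

Let $L$ be a finite extension of $K$ and let $(x,y)\in U(L)$. The fibre of $M$ above $(x,y)$ has a Zariski dense set of $L$-points, by \cite{GHS} and \cite[IV, Theorem~6.10]{Kolbook}. One of them lies in $M^0$, so $x$ and $y$ are $R$-equivalent over $L$.

Set $F=\sH(\zeta)$, and let $F_0$ be the algebraic closure of $K$ in $F$. This field is henselian and dense in $F$. As $X$ is smooth, $U(F_0)$ is dense in $X(F)\times X(F)$. By the previous paragraph, every pair in $U(F_0)$ consists of $R$-equivalent points. Theorem~\ref{thKollar}~(ii) concludes the proof.
\end{proof}

\section{Generalities on non-archimedean tight approximation}\label{sectight}

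\subsection{Definition}

A \emph{model} of a smooth projective geometrically integral variety $X$ over $K$ is an integral closed subscheme $\kX\subset\P^m_k\times B$ with generic fibre $X$. Elements of $X(K)$ are the same as algebraic sections of $\kX\to B$.

The values of two analytic sections at a point $\zeta$ are elements $[x]$ and $[y]$ of $\P^m(\sH(\zeta))$. Their distance is
$$\frac{\max_{i,j}|x_iy_j-x_jy_i|}{\max_i|x_i|\cdot\max_j|y_j|}.$$
Uniform convergence always refers to this distance.

\begin{defn}\label{deftight}
The variety $X$ satisfies \emph{tight approximation} if the following holds for every model $\kX$, every open subset $\Omega\subset B^{\an}$ and every analytic section $u:\Omega\to\kX^{\an}$. For any compact subset $V\subset\Omega$ and any finite subscheme $\beta\subset B$ supported in $\Omega$, some sequence of algebraic sections, all equal to $u$ on $\beta$, converges to $u$ uniformly on $V$.
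\end{defn}

If $\Omega=B^{\an}$, then $u$ is algebraic by GAGA. We may therefore always assume that $\Omega\neq B^{\an}$, and that $V$ is nonempty and contains the support of $\beta$.

\subsection{Admissible domains}\label{subsecdomains}

We refer to \cite[Chapter~4]{Ber90} and \cite{BPR} for the structure of $B^{\an}$. All affinoids will be strict. We use repeatedly that a finite union of affinoid domains of $B^{\an}$ is affinoid unless it is all of $B^{\an}$ (see \cite{FM}).

For an affinoid domain $W\subset B^{\an}$, the ring $\sO(W)$ is a finite product of Dedekind rings, complete for the supremum norm. Let $\sM(W)$ be its total ring of fractions. As $\kX\to B$ is projective, analytic sections over $W$ are the same as elements of $X(\sM(W))$. Such a section $u$ determines finitely many points of the scheme $X$, one for each connected component of $W$. We call them the \emph{generic values} of $u$. If $W$ is connected and $\zeta\in W\setminus B(k)$, then $\sM(W)$ is a subfield of $\sH(\zeta)$.

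A nonempty compact subset $A\subsetneq B^{\an}$ is an \emph{admissible domain} if its topological boundary $\partial A$ is a finite set of points of type $3$, and if each $\zeta\in\partial A$ lies on the skeleton of an open annulus, with coordinate $t$, in which $A$ is defined by $|t|\leq|t(\zeta)|$.

\begin{lem}\label{lemdomains}
Let $V$ be a nonempty compact subset of an open subset $\Omega\subsetneq B^{\an}$. There is an admissible domain $A\subset\Omega$ whose interior contains $V$.
\end{lem}

\begin{proof}
Since $|k^*|\neq\R_{>0}$, points of type $3$ are dense in every nontrivial segment of $B^{\an}$. Hence each point has a basis of open neighbourhoods whose boundaries are finite and consist of points of type $3$. Cover $V$ by finitely many of these, with closures in $\Omega$, and let $A$ be the closure of their union.

Let $\zeta\in\partial A$. A small open annulus around $\zeta$ contains no other point of $\partial A$, and the complement of $\zeta$ in it has two connected components. Each of them is contained in $A$ or disjoint from $A$. Exactly one is contained in $A$, because $A$ is the closure of an open set and $\zeta\in\partial A$. It remains to replace $t$ with $t^{-1}$ if necessary.
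\end{proof}

\subsection{Perturbing sections}

Let $n=\dim(X)$. We write $\D^n(\varepsilon)$ for the closed polydisc of radius $\varepsilon$, and $\D^n=\D^n(1)$. Given finitely many points of $X$, a general linear projection is a rational map $X\dashrightarrow\A^n_K$ that is defined and \'etale at these points. The next proposition is a form of Eisenstein's theorem on algebraic power series.

\begin{prop}\label{propspray}
Let $u$ be an analytic section of $\kX$ over an affinoid domain $W$, and let $\beta\subset W$ be a finite subscheme. Let $z:X\dashrightarrow\A^n_K$ be defined and \'etale at the generic values of $u$. There exist a non-zero-divisor $g\in\sO(W)$ and an analytic map $\sigma:W\times\D^n\to\kX^{\an}$ over $B^{\an}$ with the following properties, where $a$ denotes the coordinates of $\D^n$.
\begin{enumerate}[(i)]
\item The map $\sigma$ coincides with $u$ on $W\times\{0\}$ and on $\beta\times\D^n$.
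\item At every point, the distance between $\sigma$ and $u$ is at most $\max_i|a_i|$.
\item One has $z\circ\sigma=z\circ u+ga$.
\end{enumerate}
\end{prop}

\begin{proof}
After a linear change of the coordinates $x_0,\dots,x_m$ of $\P^m_k$, the generic values of $u$ lie in an affine open subset $X^0\subset X$ on which $x_0$ is invertible and $z$ is \'etale. Present $X^0$ as the zero locus in $\A^n_K\times\A^c_K$ of $c$ polynomials $G(z,y)$, with $\partial G/\partial y$ invertible on $X^0$. Let $(z^0,y^0)\in\sM(W)^{n+c}$ be the coordinates of $u$.

After multiplication by the inverse of $(\partial G/\partial y)(z^0,y^0)$, the system of equations $G(z^0+\xi,y^0+\eta)=0$ takes the form
$$\eta=\Phi(\xi,\eta).$$
Here $\Phi$ is polynomial with coefficients in $\sM(W)$, and each of its monomials $\xi^I\eta^J$ satisfies $2|I|+|J|\geq2$. Write also
$$(x_j/x_0)(z^0+\xi,y^0+\eta)=h_j+\Psi_j(\xi,\eta),$$
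where $h_j\in\sM(W)$ and $\Psi_j$ is a polynomial over $\sM(W)$ without constant term.

Fix a non-zero-divisor $e\in\sO(W)$ of norm $\leq1$ that vanishes on $\beta$. Choose a non-zero-divisor $\delta\in\sO(W)$ of norm $<1$ such that all coefficients of $\delta\Phi$ and of the $\delta e^{-1}\Psi_j$ belong to $\sO(W)$ and have norm $<1$. Substituting $\xi=\delta^2a$ and $\eta=\delta v$ gives the equation
$$v=\delta^{-1}\Phi(\delta^2a,\delta v).$$
Its right-hand side has coefficients in $\sO(W)$ of norm $<1$. By the contraction principle, it has a solution $v\in\sO(W\times\D^n)^c$ of norm $<1$ that vanishes at $a=0$. Then $\Psi_j(\delta^2a,\delta v)=e\psi_j$, where $\psi_j\in\sO(W\times\D^n)$ has norm $<1$ and vanishes at $a=0$.

Choose a non-zero-divisor $d\in\sO(W)$ with $dh_j\in\sO(W)$ for all $j$, and set
$$\sigma=[\,d:dh_1+de\psi_1:\dots:dh_m+de\psi_m\,].$$
Locally on $W$, divide these coordinates by a generator $\iota$ of the invertible ideal $(d,dh_1,\dots,dh_m)$. The perturbation terms $(d/\iota)e\psi_j$ are analytic. They are multiples of the first coordinate by functions of absolute value $<1$. The coordinates therefore have no common zero, and $\sigma$ is an analytic map. It takes its values in $\kX^{\an}$, since the equations of $\kX$ hold after inverting the non-zero-divisors of $\sO(W)$. Properties (i), (ii) and (iii) can be read from the formulas, with $g=\delta^2$.
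\end{proof}

If $W_1\subset W$ is affinoid and $\alpha\in\sO(W_1)^n$ has norm $\leq1$, we write $\sigma(\alpha)$ for the section over $W_1$ obtained by substituting $\alpha$ for $a$.

\subsection{Two implicit function theorems}

\begin{lem}\label{lemlocal}
Let $\varphi:Y\to Z$ be a morphism of smooth $k$-analytic spaces, and let $x\in Z$. Suppose that the fibre of $\varphi$ above $x$ has a point $y$ with $\sH(y)=\sH(x)$.
\begin{enumerate}[(i)]
\item If $\varphi$ is \'etale, it is a local isomorphism at $y$.
\item If $\varphi$ is smooth, it has a section over a neighbourhood of $x$.
\end{enumerate}
\end{lem}

\begin{proof}
Assertion (i) follows from \cite[Theorem~3.4.1]{Ber93}. For (ii), factor $\varphi$ near $y$ through an \'etale morphism to $Z\times\A^r$. The image of the set of $\sH(x)$-points of the fibre is a nonempty open subset of $\sH(x)^r$. It therefore contains the value of some element of $\sO_{Z,x}^r$. Restrict the \'etale morphism to the graph of this element and apply~(i).
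\end{proof}

\begin{lem}\label{lemBanach}
Let $L:E\to E'$ be a continuous linear surjection of non-archimedean Banach spaces over $k$, and let $\varepsilon>0$. There is $c>0$ with the following property. Let $\Theta$ be a map from the closed ball of radius $\varepsilon$ in $E$ to $E'$ whose norm and Lipschitz constant are at most $\eta$, where $c\eta<\min(1,\varepsilon)$. Then $L(x)=\Theta(x)$ for some $x$ of norm at most $c\eta$.
\end{lem}

\begin{proof}
By the open mapping theorem, there is $c$ such that every $y\in E'$ has a preimage of norm $\leq c\|y\|$. Set $x_0=0$. Define $x_{j+1}-x_j$ to be such a preimage of $y_j=\Theta(x_j)-L(x_j)$. Then $y_{j+1}=\Theta(x_{j+1})-\Theta(x_j)$. By induction, $\|y_j\|\leq\eta(c\eta)^j$ and $\|x_j\|\leq c\eta$. The limit of the $x_j$ is the desired solution.
\end{proof}

\section{Proof of the approximation criterion}\label{seccrit}

\begin{proof}[Proof of Theorem~\ref{th3}]
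If algebraic sections converge to $u$ uniformly on $A$, they converge to $u$ in $X(\sH(\zeta))$ for each of the finitely many $\zeta\in\partial A$. Condition \eqref{condR} then follows from Theorem~\ref{thKollar}~(ii).

For the converse, fix $s$ as in \eqref{condR}, a compact subset $V$ of the interior of $A$, and a finite subscheme $\beta$. After enlarging $V$, we may assume that it contains the support of $\beta$. The argument has four steps.

\begin{Step}
Cutting $B^{\an}$ into three pieces.
\end{Step}

Write $\partial A=\{\zeta_1,\dots,\zeta_l\}$. Choose open annuli around the $\zeta_i$, with coordinates $t_i$, as in the definition of an admissible domain. We take them pairwise disjoint, disjoint from $V$, and contained in the domain of $u$. Inside them, choose closed annuli
$$C_i=\{r_i\leq|t_i|\leq r_i'\},\qquad r_i<|t_i(\zeta_i)|<r_i',\qquad r_i,r'_i\in|k^*|.$$
Let $C$ be the union of the $C_i$, and $C^\circ$ the union of the open annuli $\{r_i<|t_i|<r'_i\}$. Set
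$$D=A\setminus C^\circ,\qquad D'=B^{\an}\setminus(A\cup C^\circ).$$
The sets $D$, $C$ and $D'$ cover $B^{\an}$, and $V\subset D$. One has $D\cap D'=\varnothing$, and
$$S:=D\cap C=\bigsqcup_i\{|t_i|=r_i\},\qquad S':=D'\cap C=\bigsqcup_i\{|t_i|=r'_i\}.$$
Each of $D$, $D'$, $D\cup C$ and $D'\cup C$ is a compact strictly analytic domain different from $B^{\an}$, and hence is affinoid.

Apply Proposition~\ref{propspray} to $u$ and $\beta$ over $D\cup C$, and to $s$ over $D'\cup C$. We obtain maps
$$\sigma:(D\cup C)\times\D^n\to\kX^{\an},\qquad\sigma':(D'\cup C)\times\D^n\to\kX^{\an}.$$
Shrinking the $C_i$ shrinks $D\cup C$ and $D'\cup C$, so we may do this later while keeping the same maps $\sigma$ and $\sigma'$.

By Proposition~\ref{propspray}~(iii), both maps are \'etale at the points $(\zeta_i,0)$. Being maps over $B^{\an}$, they induce trivial extensions of completed residue fields at these points. By Lemma~\ref{lemlocal}~(i), they are local isomorphisms there.

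\begin{Step}
Joining $\sigma$ to $\sigma'$ by rational curves over the annuli.
\end{Step}

Let $B^0\subset B$ be a dense open subset over which $\kX$ is smooth. We may assume that $C\subset(B^0)^{\an}$. Let $H$ be the $B^0$-scheme of very free morphisms from $\P^1$ to the fibres of~$\kX$. Evaluation at $0$ and $\infty$ is a smooth morphism $H\to\kX\times_B\kX$. Pull it back by the map
$$C\times\D^n\times\D^n\to(\kX\times_B\kX)^{\an},\qquad(t,a,b)\mapsto(\sigma(t,a),\sigma'(t,b)).$$
By \eqref{condR} and Theorem~\ref{thKollar}~(i), the fibre of this pull-back above $(\zeta_i,0,0)$ has an $\sH(\zeta_i)$-point. Lemma~\ref{lemlocal}~(ii) provides a section near $(\zeta_i,0,0)$.

Products of small annuli around $\zeta_i$ with small polydiscs form a basis of neighbourhoods of this point. After shrinking the $C_i$, we thus obtain $\varepsilon\in|k^*|$ with $\varepsilon<1$, and an analytic map
$$\Gamma:C\times\D^n(\varepsilon)\times\D^n(\varepsilon)\times(\P^1_k)^{\an}\to\kX^{\an}$$
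over $B^{\an}$, such that
$$\Gamma(t,a,b,0)=\sigma(t,a),\qquad\Gamma(t,a,b,\infty)=\sigma'(t,b).$$
The parameters $a$ and $b$ are independent of each other. This is what makes the gluing unobstructed.

Near $(\zeta_i,0,0,0)$, compose $\Gamma$ with the local inverse of $\sigma$. Near $(\zeta_i,0,0,\infty)$, compose it with the local inverse of $\sigma'$. After shrinking the $C_i$ and $\varepsilon$ one last time, we find $n$-tuples $P$ and $P'$ of analytic functions on $C\times\D^{2n+1}(\varepsilon)$ such that
\begin{equation}\label{eqends}
\begin{aligned}
\Gamma(t,a,b,w)&=\sigma\big(t,\,a+wP(t,a,b,w)\big),\\
\Gamma(t,a,b,w^{-1})&=\sigma'\big(t,\,b+wP'(t,a,b,w)\big)
\end{aligned}
\end{equation}
for $|w|\leq\varepsilon$. All of these data are now fixed.

\begin{Step}
Solving the matching equations.
\end{Step}

Choose $\tau_i\in k$ with $r_i<|\tau_i|<r'_i$. For $N\geq1$, let $\lambda_N\in\sO(C)^*$ be equal to $(t_i/\tau_i)^N$ on $C_i$. There is $\theta<1$ such that
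$$|\lambda_N|\leq\theta^N\ \text{ on } S,\qquad|\lambda_N^{-1}|\leq\theta^N\ \text{ on } S'.$$

Consider the Banach spaces
$$E=\sO(D)^n\oplus\sO(C)^n\oplus\sO(C)^n\oplus\sO(D')^n,\qquad E'=\sO(S)^n\oplus\sO(S')^n,$$
and the linear map $L:E\to E'$ given by
$$L(\alpha,a,b,\alpha')=\big(\alpha|_S-a|_S,\ \alpha'|_{S'}-b|_{S'}\big).$$
It is the direct sum of the \v Cech differentials of the covering $\{D,C\}$ of the affinoid $D\cup C$ and of the covering $\{D',C\}$ of the affinoid $D'\cup C$. By Tate's acyclicity theorem, $L$ is surjective. Note that $L$ does not depend on $N$.

When $\theta^N\leq\varepsilon$, define a map from the ball of radius $\varepsilon$ in $E$ to $E'$ by
$$\Theta_N(\alpha,a,b,\alpha')=\Big(\lambda_NP(t,a,b,\lambda_N)\big|_S,\ \lambda_N^{-1}P'(t,a,b,\lambda_N^{-1})\big|_{S'}\Big).$$
Let $\mu$ bound the norms of $P$ and $P'$. Then $\Theta_N$ has norm at most $\mu\theta^N$ and Lipschitz constant at most $\mu\theta^N/\varepsilon$. For $N\gg0$, Lemma~\ref{lemBanach} yields an element $(\alpha_N,a_N,b_N,\alpha'_N)$ of $E$, of norm $O(\theta^N)$, such that
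\begin{equation}\label{eqmatch}
\begin{aligned}
\alpha_N&=a_N+\lambda_NP(t,a_N,b_N,\lambda_N)&&\text{on }S,\\
\alpha'_N&=b_N+\lambda_N^{-1}P'(t,a_N,b_N,\lambda_N^{-1})&&\text{on }S'.
\end{aligned}
\end{equation}

\begin{Step}
Gluing.
\end{Step}

Consider the analytic sections
$$\sigma(\alpha_N)\ \text{ over }D,\qquad\Gamma(t,a_N,b_N,\lambda_N)\ \text{ over }C,\qquad\sigma'(\alpha'_N)\ \text{ over }D'.$$
By \eqref{eqends} and \eqref{eqmatch}, the first two agree on $S$ and the last two agree on $S'$. They glue to an analytic section $s_N$ over $B^{\an}$, which is algebraic by GAGA.

On $D$, which contains $V$, one has $s_N=\sigma(\alpha_N)$. By Proposition~\ref{propspray}~(i) and~(ii), the section $s_N$ agrees with $u$ on $\beta$, and its distance to $u$ on $V$ is $O(\theta^N)$. The theorem is proved.
\end{proof}

\section{Proof of the main theorem}\label{secproof}

We first restate tight approximation in a form that mentions neither models nor jets.

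\begin{prop}\label{propintrinsic}
Let $X$ be a smooth projective rationally connected variety over $K$, and let $U\subset X$ be a dense open subset. The following are equivalent.
\begin{enumerate}[(a)]
\item The variety $X$ satisfies tight approximation.
\item For every affinoid domain $W$, every admissible domain $A$ in the interior of $W$ and every $u\in U(\sM(W))$, the image of $u$ in $\prod_{\zeta\in\partial A}U(\sH(\zeta))$ lies in the closure of $U(K)$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $U(\sH(\zeta))$ is open in $X(\sH(\zeta))$, (a) implies (b).

Assume (b), and let $\kX$, $\Omega$, $u$, $V$ and $\beta$ be as in Definition~\ref{deftight}. Choose $A$ as in Lemma~\ref{lemdomains}, and an affinoid $W\subset\Omega$ whose interior contains $A$. Let $\sigma$ be given by Proposition~\ref{propspray}.

Over the field of meromorphic functions of any component of $W$, the map $\sigma$ induces an isomorphism of formal neighbourhoods at $a=0$, by property~(iii) of that proposition. A nonzero local equation of $X\setminus U$ therefore pulls back to a nonzero series in $a$. Hence there exist arbitrarily small $a\in k^n$ with $\sigma(a)\in U(\sM(W))$.

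Applying (b) to these sections shows that the image of $u$ in $\prod_{\zeta\in\partial A}X(\sH(\zeta))$ lies in the closure of $X(K)$. Condition \eqref{condR} follows, by Theorem~\ref{thKollar}~(ii). Theorem~\ref{th3} then gives the required approximations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
(i) By \cite{GHS}, there exists $s\in X(K)$. By Proposition~\ref{propRtrivial}, this point satisfies \eqref{condR} for all $u$ and $A$. We conclude by Lemma~\ref{lemdomains} and Theorem~\ref{th3}.

\smallskip
(ii) Condition (b) of Proposition~\ref{propintrinsic} only involves $U$.

\smallskip
(iii) Let $Y^0\subset Y$ be a dense open subset over which $f$ is smooth, and such that the fibres above $Y^0(K)$ satisfy tight approximation. These fibres are rationally connected. We check condition (b) for $U=f^{-1}(Y^0)$. Let $W$, $A$ and $u$ be as in that condition, and set $v=f\circ u$. Choose an affinoid $W_1$ contained in the interior of $W$, whose interior contains $A$.

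Fix a model of $Y$, and let $q=\dim(Y)$. Choose a linear projection
$$z'=(\ell_1/\ell_0,\dots,\ell_q/\ell_0):Y\dashrightarrow\A^q_K$$
that is defined and \'etale at the generic values of $v$. As $f$ is smooth on $U$, we can complete $z'\circ f$ to a map $z:X\dashrightarrow\A^n_K$ that is defined and \'etale at the generic values of $u$. Apply Proposition~\ref{propspray} to $u$ and $z$ over $W_1$, to obtain $\sigma$ and $g$.

Let $T\subset W_1$ be the finite set of zeros of $g$ and of $\ell_0(v)$. By tight approximation for $Y$, there are $y_N\in Y(K)$ that converge to $v$ uniformly on $W_1$ and agree with $v$ to a fixed large order $\nu$ at the points of $T$. We claim that
$$c_N=g^{-1}\big(z'(y_N)-z'(v)\big)$$
belongs to $\sO(W_1)^q$ for $N\gg0$, and tends to $0$.

Away from small open discs around the points of $T$, both $g$ and the normalized value of $\ell_0(v)$ are bounded away from zero, and the claim is clear there. Now take a small closed disc, with coordinate $t$, around a point of $T$. Normalize the homogeneous coordinates of $v$ and $y_N$ so that the same one equals $1$. Then $\ell_j(y_N)=\ell_j(v)+t^\nu\epsilon_{j,N}$, where the $\epsilon_{j,N}$ are analytic and tend to $0$. If $\nu\geq 2\operatorname{ord}_t(\ell_0(v))+\operatorname{ord}_t(g)$, the claim follows on this disc as well.

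Set $u_N=\sigma(c_N,0)$. These sections converge to $u$ uniformly on $W_1$, and they satisfy $z'(f\circ u_N)=z'(y_N)$. On each connected component of $W_1$, choose a point $\xi\notin B(k)$. Both $f\circ u_N$ and $y_N$ converge to $v$ in $Y(\sH(\xi))$, and $z'$ is injective near $v$ in this space, being \'etale. Hence $f\circ u_N=y_N$ in $Y(\sH(\xi))$ for $N\gg0$, and therefore also in $Y(\sM(W_1))$.

For $N\gg0$, it follows that $y_N\in Y^0(K)$ and that $u_N$ is an $\sM(W_1)$-point of the fibre $X_{y_N}$. This fibre satisfies tight approximation, so the image of $u_N$ in $\prod_{\zeta\in\partial A}U(\sH(\zeta))$ lies in the closure of $U(K)$. Letting $N$ tend to infinity gives the same conclusion for~$u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
It suffices to prove tight approximation for $X_K$ and to use the model $X\times B$. If $X$ is rationally simply connected, this is Theorem~\ref{th2}~(i).

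In the case of a tower, Theorem~\ref{th2}~(ii) and resolution of singularities allow us to assume that all varieties in the tower are smooth and projective, and that all maps are morphisms. These varieties are rationally connected by \cite{GHS}. The fibres above general $K$-points are birational to conics or to complete intersections of the stated type, and so they satisfy tight approximation. We conclude by induction, using Theorem~\ref{th2}~(iii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corwa}]
For $\zeta\notin B(k)$, the local ring $\sO_{B^{\an},\zeta}$ is a henselian field that is dense in $\sH(\zeta)$ (see \cite[\S2.3]{Ber93}). As $X$ is smooth, any point of $X(\sH(\zeta))$ is a limit of germs of analytic sections at $\zeta$. Represent such germs on pairwise disjoint neighbourhoods of the points of $\Sigma$, and apply tight approximation with $V=\Sigma$.
\end{proof}

\begin{rmks}\label{remfinal}
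(i) The proof of Theorem~\ref{th2}~(i) only uses that general pairs of points of $X(L)$ are $R$-equivalent, for all finite extensions $L$ of $K$. The fields $\C_p$ and $\C$ are abstractly isomorphic. A rationally connected variety failing tight approximation over $\C_p(B)$ would therefore give a rationally connected variety over the function field of a complex curve with two rational points that are not $R$-equivalent. Whether such a variety exists is asked in \cite[\S10]{CT}.

(ii) By Theorem~\ref{th2}~(ii) and~(iii), and by the minimal model program, tight approximation for all rationally connected varieties over $K$ would follow from the case of resolutions of Fano varieties with terminal singularities. We leave this case open.
\end{rmks}

\end{document}
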